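\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\opt}[1]{S^{\star}_{#1}}
\newcommand{\vopt}[1]{f^{\star}_{#1}}
\newcommand{\dopt}[1]{\delta^{\star}_{#1}}
\newcommand{\inc}[1]{\vec{S}_{#1}}
\newcommand{\RC}{\textsc{Region Choosing}}
\newcommand{\proofcase}[1]{\smallskip\noindent\textbf{\boldmath #1}}

\title{Incremental Maximization Below the Golden Ratio Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An incremental solution to a cardinality constrained maximization problem is an order of the ground set in which every prefix is close to optimal for its size.
For monotone and accountable objectives, the best-possible competitive ratio was known to lie between $2.246$ and $1+\varphi\approx2.618$, where $\varphi$ is the golden ratio, and the upper bound was conjectured to be tight.
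We disprove this conjecture with a deterministic $7/3$-competitive algorithm.

In the second part of the paper, we show that the previous lower bound is not tight either, by constructing an instance on which no solution has competitive ratio below $2.258$.
Together, the two results reduce the gap from about $0.372$ to less than $0.076$.
\end{abstract}

\section{Introduction}

When a solution is built over a long time, it has to be useful at every stage of its construction.
Bernstein, Disser, and Gro\ss~\cite{BDG} formalized this requirement as follows.
We are given a set $U$ of $n$ elements and an objective $f\colon2^U\to\mathbb{R}_{\ge0}$.
For each $k$, let $\opt{k}$ be a set of $k$ elements of maximum value, and let $\vopt{k}:=f(\opt{k})$.
An \emph{incremental solution} $\vec S$ is an order of $U$, and $\inc{k}$ is the set of its first $k$ elements.
The solution is \emph{$\rho$-competitive} if
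\[
 \vopt{k}\le\rho\cdot f(\inc{k})\qquad\text{for all }k\in\{1,\dots,n\},
\]
and the least such $\rho\ge1$ is its \emph{competitive ratio}.
An algorithm is $\rho$-competitive if all its solutions are; its running time is not restricted.
Bounded ratios require assumptions on $f$, and we adopt those of~\cite{BDG}.

\begin{definition}
The objective $f$, and the problem it defines, are \emph{incremental} if the following hold for all $S,T\subseteq U$:
\begin{enumerate}
\item (monotonicity): $f(S)\le f(T)$ whenever $S\subseteq T$,
\item (sub-additivity): $f(S\cup T)\le f(S)+f(T)$,
\item (accountability): if $S\neq\emptyset$, then $f(S\setminus\{s\})\ge f(S)-f(S)/|S|$ for some $s\in S$.
\end{enumerate}
\end{definition}

Examples include weighted matching, set packing, maximum coverage, and knapsack, where $f(S)$ is the value of the best feasible subset of $S$.
Let $\rho^\star$ be the infimum of all $\rho$ such that every incremental problem has a $\rho$-competitive solution.
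The main theorem of~\cite{BDG} gives $2.18\le\rho^\star\le1+\varphi\approx2.618$.
Disser, Klimm, Schewior, and Weckbecker~\cite{DKSW} raised the lower bound to $2.246$ and conjectured that $1+\varphi$ is best possible.
To our knowledge, these are the best bounds to date (cf.~\cite{BBBCDL}).

\subparagraph*{Our Results.}
We improve both bounds and, in particular, refute the conjecture.

\begin{theorem}\label{thm:main}
Every problem with a monotone and accountable objective, and hence every incremental problem, admits a deterministic $7/3$-competitive algorithm.
There is an incremental problem for which no solution has competitive ratio below $2.258$.
\end{theorem}

As in~\cite{BDG}, the algorithm concatenates optimum solutions of increasing cardinalities.
Instead of fixing these cardinalities in advance, it chooses them by a dynamic program.
This selection is efficient and also works with approximate solutions.

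\begin{corollary}\label{cor:poly}
Let $f$ be monotone, accountable, and computable in polynomial time.
A polynomial time $\alpha$-approximation algorithm for the cardinality constrained problem yields a polynomial time $\frac73\alpha$-competitive incremental algorithm.
\end{corollary}

We do not determine $\rho^\star$ exactly.
However, with the best choice of its parameter, our algorithm is $\rho^\star$-competitive (Observation~\ref{obs:optimal}), so closing the remaining gap does not require a different algorithm.

\subparagraph*{Related Work.}
The closest work is~\cite{DKSW}, and we use several of its ideas.
Its authors show that the \RC{} instances of~\cite{BDG}, with general densities, are the hardest monotone and accountable instances.
In a continuous version of the problem, they study an algorithm that always continues with the largest set that keeps it competitive.
Our notion of being ready for a price is a discrete form of the condition behind that algorithm.
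Their conjecture rests on instances that defeat this algorithm, for ratios below $1+\varphi$, on any prescribed countable set of starting values.
Their bound of $2.246$ comes from a linear recurrence whose characteristic polynomial has complex roots.
Our lower bound follows the same strategy with a richer instance.
They also show that the randomized competitive ratio lies between $1.447$ and $1.772$.
Their model allows countable ground sets, which we cover in Appendix~\ref{app:upper}.

Other classes of objectives have been studied as well.
Disser and Weckbecker~\cite{DW} obtain the ratio $2+\sqrt2$ for monotone sub-additive functions without accountability.
For monotone submodular functions, the greedy algorithm is $\frac{e}{e-1}$-competitive~\cite{NWF}, and Bienkowski et al.~\cite{BBBCDL} recently achieved $1.373$ by adapting phase lengths to the instance.
Their analysis combines the contributions of different phases, which accountability alone does not permit.
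For weighted matchings, the tight ratio is $\sqrt2$, as shown by Hassin and Rubinstein~\cite{HR}.

\section{A $7/3$-competitive algorithm for incremental problems}\label{sec:upper}

This section proves the first part of Theorem~\ref{thm:main}.
Let $f$ be monotone and accountable, and let $\dopt{k}:=\vopt{k}/k$.
The following known facts result from repeatedly deleting the element provided by accountability.

\begin{lemma}[\cite{BDG}]\label{lem:order}
Every nonempty $S\subseteq U$ has a \emph{greedy order}, in which the first $h$ elements have value at least $h f(S)/|S|$ for all $h\le|S|$.
Consequently, $\dopt{1}\ge\dopt{2}\ge\dots\ge\dopt{n}$.
\end{lemma}

If $\vopt{1}=0$, all values vanish, so we may scale $f$ such that $\vopt{1}=1$.
Given $\rho\ge1$, we call $x_i:=\vopt{i}/\rho$ the \emph{target} for step $i$.

\begin{definition}
A \emph{plan} is a possibly empty sequence of cardinalities $k_1<\dots<k_m$.
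Let $\ell_j:=k_1+\dots+k_j$ and $v_j:=\vopt{k_j}$, with $\ell_0=v_0=0$.
The plan has \emph{length} $\ell_m$ and \emph{value} $v_m$.
It is \emph{valid} if
\[
 \ell_{j-1}+x_i/\dopt{k_j}\le i\qquad\text{whenever }v_{j-1}<x_i\le v_j,
\]
and \emph{complete} if it is valid and $v_m\ge x_n$.
\end{definition}

Our algorithm computes a complete plan and adds the sets $\opt{k_1},\dots,\opt{k_m}$ one after the other, each in greedy order.
It skips duplicates and appends all remaining elements at the end.

\begin{lemma}\label{lem:plan}
Every complete plan yields a $\rho$-competitive solution.
Given $\vopt{1},\dots,\vopt{n}$, a complete plan can be found with $O(n^3)$ arithmetic operations if one exists.
\end{lemma}

\begin{proof}
Fix $i$, let $j$ satisfy $v_{j-1}<x_i\le v_j$, and let $h:=\lceil x_i/\dopt{k_j}\rceil\le k_j$.
Validity and integrality give $\ell_{j-1}+h\le i$.
Thus $\inc{i}$ contains the first $h$ elements of $\opt{k_j}$, and $f(\inc{i})\ge h\dopt{k_j}\ge x_i$.

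Among valid plans that end with the same cardinality, a shortest one permits every valid extension that the others permit.
We can therefore compute a shortest valid plan ending with $k$, for $k=1,\dots,n$, by trying all predecessors of $k$ and checking all targets.
\end{proof}

It remains to show that a complete plan exists for $\rho=7/3$.
It is convenient to index the optimum solutions by value.
For $u>0$, let $k(u)$ be the least $k\ge1$ with $\vopt{k}\ge\min\{u,\vopt{n}\}$, and define the \emph{price}
\[
 g(u):=1/\dopt{k(u)}.
\]
This is the number of elements per unit of value in $\opt{k(u)}$.
By Lemma~\ref{lem:order}, $g$ is a non-decreasing, left-continuous step function.
Moreover,
\begin{equation}\label{eq:round}
 k(u)<ug(u)+1\quad\text{for all }u>0,
 \qquad
 \rho x_i\,g(\rho x_i)\le i\quad\text{for all }i.
\end{equation}
The first inequality is trivial if $k:=k(u)=1$, and otherwise follows from $u>\vopt{k-1}\ge(k-1)\dopt{k}$.
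The second holds because its left-hand side equals $k(\vopt{i})$.

We say that a valid plan of length $\ell$ is \emph{ready for price $\gamma$} if $\ell+\gamma x_i\le i$ for all targets $x_i$ that exceed its value.
Let $P(\gamma)$ be the minimum length of such a plan, or $\infty$ if there is none.
The function $P$ is non-decreasing.
Since $\vopt{i}\le i$, the empty plan shows that $P(\gamma)=0$ for $\gamma\le\rho$.
Finally, let
\[
 t(u):=g(u)+P(g(u))/u.
\]
Up to rounding, $ut(u)$ steps suffice to get ready for $\opt{k(u)}$ and then add it.
The next lemma describes the prices that we can afford afterwards.

\begin{lemma}\label{lem:extend}
Let $s>0$ and $t(s)<\infty$.
If $\gamma\le\rho g(\rho x)-t(s)$ for all $x>s$, then $P(\gamma)\le st(s)+1$.
In particular, this holds for every $\gamma\le\rho g(\rho s)-t(s)$.
\end{lemma}

\begin{proof}
Take a plan of length $\ell:=P(g(s))$ that is ready for $g(s)$, and append $k:=k(s)$ unless the plan already contains a cardinality of at least $k$.
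The resulting plan is valid and has value at least $\vopt{k}$.
By~\eqref{eq:round}, its length is at most $\ell+k\le st(s)+1$.

Consider a target $x_i>\vopt{k}$.
Then $\vopt{k}<\vopt{n}$, so $x_i>\vopt{k}\ge s$.
It follows that $k=g(s)\vopt{k}\le g(s)x_i$ and $\ell\le x_i\ell/s$.
Using~\eqref{eq:round} again, we obtain
\[
 \ell+k+\gamma x_i\le(t(s)+\gamma)x_i\le\rho x_i\,g(\rho x_i)\le i.\qedhere
\]
\end{proof}

For the existence proof, we fix
\[
 \rho:=7/3,\qquad\kappa:=1.05,\qquad\theta:=\kappa/\rho=0.45.
\]
All decimal constants in the proofs are exact rational numbers.
Rather than following a single plan, we maintain an invariant on the shortest plans for a whole range of prices.

\begin{definition}
A pair $(u,G)$ of positive numbers is a \emph{checkpoint} if
\begin{enumerate}
\item[(C1)] $g(u)\le G$ and $t(u)+1/u\le\kappa G$, and
\item[(C2)] $P(\gamma)\le\theta u\gamma$ for all $0<\gamma\le G$.
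\end{enumerate}
\end{definition}

The idea is to advance from a checkpoint at $u$ to one at $\rho u$.
This works if the price at $\rho u$ is still at most $G$.
It also works if the price rises early in $[u,\rho u]$, since then the optimum slows down early and a shorter plan is ready for the new price.
If the price rises late, there is a cheap solution of large value just before the rise, and we continue from there instead.

\begin{lemma}\label{lem:step}
If $(u,G)$ is a checkpoint, then there is a checkpoint $(u',G')$ with $u'\ge\rho u$.
\end{lemma}

\begin{proof}
We measure values in units of $u$, prices in units of $G$, and lengths in units of $uG$.
Formally, we replace $g(s)$, $t(s)$, and $P(\gamma)$ by $g(us)/G$, $t(us)/G$, and $P(G\gamma)/(uG)$.
One element now has length $\eta:=1/(uG)$, and Lemma~\ref{lem:extend} yields $P(\gamma)\le st(s)+\eta$.
Our assumptions become
\begin{equation}\label{eq:hyp}
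 g(1)\le1,\qquad t(1)\le\kappa-\eta,\qquad P(\gamma)\le\theta\gamma\quad\text{for }0<\gamma\le1.
\end{equation}
We have to find $w\ge\rho$ and $G'\ge g(w)$ such that
\begin{align}
 \Lambda(w):=g(w)+\frac{P(g(w))+\eta}{w}&\le\kappa G',\label{eq:goal1}\\
 P(\gamma)&\le\theta w\gamma\qquad\text{for }0<\gamma\le G'.\label{eq:goal2}
\end{align}
Let $b:=g(\rho)$ and $M:=\rho b-\kappa+\eta$.
Lemma~\ref{lem:extend} with $s=1$ gives
\begin{equation}\label{eq:PM}
 P(M)\le\kappa=\theta\rho.
\end{equation}
Together with~\eqref{eq:hyp}, this proves the inequality in~\eqref{eq:goal2} for all $w\ge\rho$ and $0<\gamma\le\max\{1,M\}$.

\proofcase{Case 1: $b\le1$.}
Choose $w:=\rho$ and $G':=\max\{1,M\}\ge b$.
Then $\rho b=M+\kappa-\eta\le(1+\kappa)G'-\eta$.
Since $P(b)\le\theta b$, we get
\[
 \Lambda(\rho)\le\Bigl(1+\frac\theta\rho\Bigr)b+\frac\eta\rho
 \le\Bigl(1+\frac\theta\rho\Bigr)\frac{1+\kappa}{\rho}\,G'
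 =\frac{20541}{19600}\,G'<\kappa G'.
\]

In the other two cases we have $b>1$, and hence
\begin{equation}\label{eq:M}
 M>b,\qquad M>\tfrac{77}{60}+\eta,\qquad\kappa M>1.3475+\kappa\eta.
\end{equation}
We also need bounds on $t(s)$ for $s\le1$.
Let $p:=P(g(1))$.
By~\eqref{eq:hyp}, we have $p\le\theta g(1)$ and $g(1)+p\le\kappa$, so $p\le\kappa\theta/(1+\theta)<0.326$.
Monotonicity of $g$ and $P$ gives $t(s)\le g(1)+p/s=t(1)+p(1/s-1)$.
Therefore,
\begin{equation}\label{eq:ts}
 t(\tfrac23)\le1.213-\eta,\qquad t(s)\le1.159-\eta\quad\text{for }\tfrac34\le s\le1.
\end{equation}

\proofcase{Case 2: $b>1$ and $g(14/9)>0.972$.}
Choose $w:=\rho$ and $G':=M>b$.
For all $x>2/3$, we have $\rho x>14/9$ and thus $\rho g(\rho x)>2.268$.
By~\eqref{eq:ts}, Lemma~\ref{lem:extend} with $s=2/3$ and $s=3/4$ yields
\[
 P(1.055)\le0.809+\eta\qquad\text{and}\qquad P(1.109)\le0.87+\eta.
\]
In addition, $P(b)\le P(M)\le1.05$.
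The increasing function $x\mapsto\rho(1.45x-1.1025)$ exceeds $0.81$ at $x=1$, exceeds $0.99$ at $x=1.055$, and exceeds $1.17$ at $x=1.109$.
Whether $b$ lies in $(1,1.055]$, in $(1.055,1.109]$, or above $1.109$, we conclude that $P(b)\le\rho(1.45b-1.1025)+\eta$.
Hence,
\[
 \Lambda(\rho)\le2.45b-1.1025+2\eta/\rho\le\kappa(\rho b-\kappa+\eta)=\kappa G'.
\]

\proofcase{Case 3: $b>1$ and $g(14/9)\le0.972$.}
Let $R:=\max\{x\mid g(x)\le0.972\}$.
The maximum exists by left-continuity, and $14/9\le R<\rho$.
By~\eqref{eq:hyp}, we have $t(R)\le0.972\,(1+\theta/R)<1.254$.
Choose
\[
 w:=\rho R,\qquad c:=g(w),\qquad M':=\rho c-1.254,\qquad G':=\max\{M,M'\}.
\]
Lemma~\ref{lem:extend} with $s=R$ and~\eqref{eq:M} give
\begin{equation}\label{eq:PMprime}
 P(M')\le1.254R+\eta\le\kappa MR=\theta wM.
\end{equation}
This proves~\eqref{eq:goal2} for the remaining prices $\gamma\in(M,M']$.

Next, let $s:=\max\{3/4,R/\rho\}<1$ and $c_0:=1.108+\eta/3$.
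For $x>s$, we have $\rho x>R$ and thus $\rho g(\rho x)-t(s)>2.268-1.159+\eta>c_0$.
Lemma~\ref{lem:extend} yields $P(c_0)\le1.159s+\eta$.
We also note that
\[
 \frac1w\le\frac{27}{98}<0.276,\qquad
 \frac{1.159s}{w}\le1.159\cdot\max\Bigl\{\frac{81}{392},\frac9{49}\Bigr\}<0.2395,
\]
and that $\kappa M'-c=1.45c-1.3167$.
We now verify $c\le G'$ and~\eqref{eq:goal1} in three ranges of $c$.
\begin{itemize}
\item If $c\le c_0$, then $c<M$, and~\eqref{eq:M} gives
\[
 \Lambda(w)\le c_0+0.2395+0.552\eta\le1.3475+\eta<\kappa M.
\]
\item If $c_0<c\le M$, then~\eqref{eq:PM} gives $\Lambda(w)-c\le0.2898+0.276\eta$.
On the other hand, $\kappa M'-c>1.45c_0-1.3167>0.2899+0.48\eta$.
Thus $\Lambda(w)<\kappa M'$.
\item If $c>M$, then $c>\frac{77}{60}+\eta$, which implies $c<M'$.
By~\eqref{eq:PMprime},
\[
 \Lambda(w)-c\le1.254/\rho+2\eta/w<0.538+0.552\eta.
\]
On the other hand, $\kappa M'-c>0.544+1.45\eta$.
Again, $\Lambda(w)<\kappa M'$.\qedhere
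\end{itemize}
\end{proof}

With Lemma~\ref{lem:plan}, the following result gives the first part of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:upper}
For $\rho=7/3$, a complete plan always exists.
\end{theorem}

\begin{proof}
We have $g(1)=1$ and $P(\gamma)=0$ for $\gamma\le\rho$.
Thus $t(1)+1=2\le\kappa\rho$, and $(1,\rho)$ is a checkpoint.
By Lemma~\ref{lem:step}, there is a checkpoint $(u,G)$ with $u\ge\vopt{n}$.
In particular, some plan is ready for $g(u)$.
If its value is below $\vopt{n}$, we append $k(u)$.
The result is a valid plan of value $\vopt{n}\ge x_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
We used only three facts about the numbers $\vopt{k}$: they are non-decreasing, the ratios $\vopt{k}/k$ are non-increasing, and there is a list of $k$ elements whose first $h$ elements have value at least $h\vopt{k}/k$ for all $h\le k$.
Given $\alpha$-approximate solutions $A_j$ with $|A_j|=j$, let
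\[
 \tilde f_k:=\max_j f(A_j)\min\{1,k/j\}\ge\vopt{k}/\alpha.
\]
These numbers have the first two properties.
For the third, take a maximizing $A_j$ in greedy order and truncate or pad it to $k$ elements.
A greedy order can be found with $O(n^2)$ evaluations of $f$.
Running the algorithm on these numbers and lists gives $f(\inc{k})\ge\frac37\tilde f_k$ for all $k$.
\end{proof}

\section{An improved lower bound on the competitive ratio}\label{sec:lower}

We turn to the second part of Theorem~\ref{thm:main}.
We use the \RC{} problem of~\cite{BDG}, with arbitrary region sizes as in~\cite{DKSW}.
The ground set is a disjoint union of \emph{regions}.
Each region $X$ has a \emph{price} $\pi(X)>0$ and the \emph{value} $|X|/\pi(X)$, and the objective is
\[
 f(S):=\max_X\,|S\cap X|/\pi(X).
\]
As a maximum of non-negative additive functions, $f$ is monotone and sub-additive.
It is accountable because we can delete an element that contributes least to an additive function attaining the maximum.

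The recurrence behind the bound in~\cite{DKSW} forces every competitive solution through a long sequence of regions, until the accumulated elements leave no room to continue.
We replace each region of such a sequence by a \emph{layer} of three regions, and let values grow by a factor $\rho d>\rho$ per layer.
The faster growth forces a solution to spend more elements in each layer.
The two additional regions supply this growth at prices that make them no better a choice than the first region.

Let $\rho:=2.258$ and $d:=1.15$.
Starting from $a_1:=\rho$, $a_2:=\rho^2$, and $p_1:=0$, we define
\begin{equation}\label{eq:rec}
 a_{i+2}:=\rho a_{i+1}-a_i-d^2p_i,\qquad p_{i+1}:=\frac{p_i+a_i/\rho}{\rho d},
\end{equation}
and
\[
 b_i:=a_i+(d^2-d)p_i,\qquad c_i:=a_i+(d^2-1)p_i+\rho(d^2-d)p_{i+1}.
\]
We need two properties of these sequences.\footnote{The proofs of Lemma~\ref{lem:seq} and Observation~\ref{obs:optimal} are given in Appendix~\ref{app:lower}.}

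\begin{lemma}\label{lem:seq}
There is an $m\ge2$ with $a_1<a_2<\dots<a_m$ and $a_{m+1}\le a_m$.
For all $1\le i<m$,
\begin{equation}\label{eq:side}
 \rho\min\{c_i,a_{i+1}\}-a_i-\rho p_i\le a_{i+1}.
\end{equation}
\end{lemma}

Layer $0$ of our instance is a single region with one element and price $1$.
For $1\le i\le m$, let $V_i:=N(\rho d)^i$, and let layer $i$ consist of the following regions:
\[
\begin{array}{c|ccc}
 \text{region}&A_i&B_i&C_i\\\hline
 \text{value}&V_i/d^2&V_i/d&V_i\\
 \text{price}&a_i&b_i&c_i
\end{array}
\]
All numbers are rational, so we can choose an integer $N\ge2$ for which all region sizes are integers.
Since $p_1,\dots,p_{m+1}\ge0$, every price in layers $i,\dots,m$ is at least $a_i$.

Suppose that $\vec S$ has competitive ratio strictly below $\rho$.
The \emph{leader} after step $\tau\ge1$ is the region that first reached the value $f(\inc{\tau})$.
Thus, the lead changes only when the leader is strictly overtaken.
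For $1\le i\le m$, let $\tau_i$ be the first step after which the leader lies in layer $i$ or higher.
This step exists because $C_m$ leads in the end.
We will establish the statements
\begin{equation}\tag{$H_i$}
 \inc{\tau_i}\text{ contains at least }p_iV_i+1\text{ elements of layers }0,\dots,i-1.
\end{equation}
They limit the price of any region that can take over from layer $i$.

\begin{lemma}\label{lem:takeover}
Suppose that in step $\tau$ the lead passes from a region $X$ in layer $j$ to a region $Y$ in a higher layer, and let $u:=f(\inc{\tau-1})$.
If $j\ge1$, assume $(H_j)$.
Then $\pi(Y)<a_{j+2}$.
If $j\ge1$ and $u<V_j/\rho$, then $\pi(Y)<a_{j+1}$.
\end{lemma}

\begin{proof}
Let $D$ be any region of value at least $\rho u$.
Since $\vopt{\tau-1}<\rho u$, we have $\tau-1<\rho u\,\pi(D)$.
The set $\inc{\tau}$ contains $u\pi(X)$ elements of $X$ and more than $u\pi(Y)$ elements of $Y$.
For $j=0$ we have $u=1$, and $D=A_1$ gives $\pi(Y)<\tau-1<\rho a_1=a_2$.

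For $j\ge1$ we have $\tau_j<\tau$, so $\inc{\tau}$ also contains the elements counted in $(H_j)$.
Hence $\tau-1>p_jV_j+u\pi(X)+u\pi(Y)$, and
\begin{equation}\label{eq:takeover}
 \pi(Y)<\rho\,\pi(D)-\pi(X)-p_jV_j/u.
\end{equation}
Note that $u$ is at most the value of $X$, and that $A_{j+1}$ and $B_{j+1}$ have values $\rho V_j/d$ and $\rho V_j$.
We may therefore choose $D$ as follows:
\begin{align*}
 X=A_j,\ D=A_{j+1}:&\qquad\pi(Y)<\rho a_{j+1}-a_j-d^2p_j,\\
 X=B_j,\ D=A_{j+1}:&\qquad\pi(Y)<\rho a_{j+1}-b_j-dp_j,\\
 X=C_j,\ D=B_{j+1}:&\qquad\pi(Y)<\rho b_{j+1}-c_j-p_j.
\end{align*}
By the definition of the prices, all three right-hand sides equal $a_{j+2}$.
If $u<V_j/\rho$, both $C_j$ and $A_{j+1}$ can serve as $D$.
Then~\eqref{eq:takeover} and~\eqref{eq:side} give $\pi(Y)<a_{j+1}$.
\end{proof}

\begin{theorem}
No solution of this \RC{} instance has competitive ratio below $2.258$.
\end{theorem}

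\begin{proof}
Let $\vec S$ be as above.
Every element outside layer $0$ has value at most $1/\rho$, so $\vec S$ starts with the element of layer $0$.
This proves $(H_1)$.

Now let $1\le i<m$ and assume $(H_1),\dots,(H_i)$.
In step $\tau_{i+1}$, the lead passes from a region $X$ in a layer $j\le i$ to a region $Y$ in a layer above $i$, so $\pi(Y)\ge a_{i+1}$.
If $j<i$, Lemma~\ref{lem:takeover} would give $\pi(Y)<a_{j+2}\le a_{i+1}$.
Hence $j=i$, and the second part of the lemma shows that $X$ has reached a value of at least $V_i/\rho$.
This takes at least $a_iV_i/\rho$ elements.
The number of elements of layers $0,\dots,i$ in $\inc{\tau_{i+1}}$ is thus at least
\[
 p_iV_i+1+a_iV_i/\rho=p_{i+1}V_{i+1}+1,
\]
which proves $(H_{i+1})$.
Finally, for $i=m-1$, Lemma~\ref{lem:takeover} gives $a_m\le\pi(Y)<a_{m+1}$.
This contradicts Lemma~\ref{lem:seq}.
\end{proof}

\RC{} also shows that our algorithm loses nothing in the worst case.
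The following is the reduction of~\cite{DKSW}, expressed in terms of plans.

\begin{observation}\label{obs:optimal}
If the algorithm of Section~\ref{sec:upper} is run with the least $\rho$ for which a complete plan exists, it is $\rho^\star$-competitive for all monotone and accountable objectives.
\end{observation}

\section{Conclusion}

We have shown that $2.258\le\rho^\star\le7/3$, so neither of the previous bounds is the best-possible competitive ratio.
The exact value of $\rho^\star$ remains open, and we do not expect either of our constants to be tight.
Both proofs turn on where prices rise relative to a geometric sequence of values with ratio $\rho$.
The hard instance lets the rises drift against this sequence, and the analysis of the algorithm shifts the sequence when they have drifted too far.
An invariant that follows several such sequences at once may lower the upper bound further.
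It would also be interesting to know whether this viewpoint improves the known bounds for randomized algorithms.

\appendix

\section{Extension of Section~\ref{sec:upper} to countable ground sets}\label{app:upper}

\begin{observation}
Let $U$ be countably infinite, let $f$ be monotone and accountable on finite sets, and suppose that $\opt{k}$ exists for every $k$.
Then there is a $(7/3+\varepsilon)$-competitive solution for every $\varepsilon>0$.
\end{observation}

\begin{proof}
Let $\rho=7/3$.
If the values $\vopt{k}$ are bounded, choose $n$ with $\vopt{n}$ sufficiently close to their supremum, and start with a complete plan for $\opt{1},\dots,\opt{n}$.
Otherwise, let $k(u)$ be the least $k\ge1$ with $\vopt{k}\ge u$.
Lemmas~\ref{lem:extend} and~\ref{lem:step} hold unchanged, so there are checkpoints with arbitrarily large $u$ and valid plans of arbitrarily large value.
We claim that there is an infinite valid plan.

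If $g$ is unbounded, every valid plan has only finitely many valid extensions by one cardinality, since the first target above its value excludes all sufficiently large cardinalities.
The claim then follows from K\H{o}nig's lemma.

If $\bar g:=\sup g$ is finite, take a checkpoint $(u,G)$ with $\rho g(\rho u)\ge(1+\kappa)\bar g$.
Then $P(\bar g)<\infty$, by (C2) if $G\ge\bar g$, and by (C1) and Lemma~\ref{lem:extend} otherwise.
Given a plan of length $\ell$ that is ready for $\bar g$, we have $\bar g\le\rho g(\rho s)-g(s)-\ell/s$ for all large $s$, because $\rho>2$.
By the proof of Lemma~\ref{lem:extend}, the plan remains ready for $\bar g$ when we append $k(s)$.
Repeating this proves the claim.

As in Lemma~\ref{lem:plan}, the infinite plan yields a $\rho$-competitive sequence of elements.
To include all of $U$, we reserve every $q$-th step for an enumeration of $U$.
By Lemma~\ref{lem:order}, this increases the ratio by a factor of at most $q/(q-1)$, which tends to $1$.
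\end{proof}

\section{Proofs of Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:seq}]
Let $L_i:=a_{i+1}/a_i$ and $z_i:=p_i/a_i$, and let $m$ be the first index with $L_m\le1$, or $\infty$ if there is none.
We have $L_1=\rho$ and $z_1=0$.
For $i<m$, \eqref{eq:rec} reads
\[
 L_{i+1}=\rho-\frac{1+d^2z_i}{L_i},\qquad z_{i+1}=\frac{z_i+1/\rho}{\rho dL_i}.
\]
Clearly $L_2<L_1$ and $z_2>z_1$.
Decreasing $L_i$ and increasing $z_i$ decreases the first expression and increases the second.
By induction, $L_{i+1}<L_i$ and $z_{i+1}>z_i$ for all $i<m$.

Suppose that $m=\infty$.
Then $(z_i)$ is bounded, since $z_{i+1}<(z_i+1/\rho)/(\rho d)$.
Thus $(L_i,z_i)$ converges to a fixed point $(L,z)$ with $L\ge1$.
It satisfies $z=1/(\rho(\rho dL-1))$ and $L^2-\rho L+1+d^2z=0$, and hence
\[
 (L^2-\rho L+1)(\rho dL-1)+d^2/\rho=0.
\]
Write $L=1.27+h$ with $h\ge-0.27$.
As $d^2/\rho>0.585695$, the left-hand side exceeds
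\begin{align*}
 &(h^2+0.282h-0.25476)(2.5967h+2.297809)+0.585695\\
 &\qquad\ge(3.03+2.5967h)h^2-0.014|h|+0.0003\\
 &\qquad\ge2h^2-0.014|h|+0.0003.
\end{align*}
The last expression is positive because $0.014^2<8\cdot0.0003$.
This contradiction shows that $m$ is finite.

It remains to prove~\eqref{eq:side}.
Fix $i<m$.
By~\eqref{eq:rec}, we have $c_i=a_i+(d^2-1)p_i+(d-1)(p_i+a_i/\rho)$, so
\[
 \rho c_i-a_i-\rho p_i=(\rho+d-2)a_i-\rho(3-d-d^2)p_i=1.408a_i-1.191095p_i.
\]
Therefore,~\eqref{eq:side} is equivalent to $z_i\ge\min\{\lambda_1(L_i),\lambda_2(L_i)\}$, where
\[
 \lambda_1(L):=\frac{1.258L-1}{2.258},\qquad\lambda_2(L):=\frac{1.408-L}{1.191095}.
\]
If $L_i\ge1.408$, this follows from $z_i\ge0$.
Otherwise, we use that $L_{i+1}<L_i$ is equivalent to
\[
 z_i>\psi(L_i),\qquad\text{where }\psi(L):=\frac{L(\rho-L)-1}{d^2}.
\]
Direct evaluation gives
\begin{gather*}
 \psi(1)>0.19>\lambda_1(1),\qquad\psi(1.408)>0=\lambda_2(1.408),\\
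 \psi(1.164)>0.206>\max\{\lambda_1(1.164),\lambda_2(1.164)\}.
\end{gather*}
Since $\psi$ is concave, we have $\psi>\lambda_1$ on $[1,1.164]$ and $\psi>\lambda_2$ on $[1.164,1.408]$.
This proves~\eqref{eq:side}.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:optimal}]
Given $f$, consider the \RC{} instance with one region of size $k$ and price $1/\dopt{k}$ for every $k\le n$.
By Lemma~\ref{lem:order}, its optimum value for cardinality $k\le n$ is $\vopt{k}$.
The instance is finite and incremental, so it has a $\rho^\star$-competitive solution.
We turn this solution into a complete plan for $\rho=\rho^\star$.

For each target $x$, let $X(x)$ be the first region to reach value at least $x$.
Select $x_n$, and then repeatedly select the largest target whose region has a strictly lower price than that of the target selected last.
This gives targets $y_1<\dots<y_m=x_n$ whose regions $X_j:=X(y_j)$ have strictly increasing prices.
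With $y_0:=0$, every target $x_i>y_{j-1}$ satisfies $\pi(X(x_i))\ge\pi(X_j)\ge g(y_j)$.
In particular, $X(x_i)$ differs from $X_1,\dots,X_{j-1}$.

The solution reaches $x_i$ by step $i$.
At that point it contains at least $x_ig(y_j)$ elements of $X(x_i)$ and at least $k(y_h)$ elements of $X_h$ for every $h<j$.
Thus
\[
 \sum_{h<j}k(y_h)+x_ig(y_j)\le i\qquad\text{for all targets }x_i>y_{j-1}.
\]
After removing repetitions, $k(y_1),\dots,k(y_m)$ is therefore a complete plan, and Lemma~\ref{lem:plan} applies.
\end{proof}

\end{document}
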